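\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathscr W}
\newcommand{\Hd}{\mathcal H^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Sobolev homeomorphic extensions between rough Jordan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ and $\Y$ be Jordan domains and $1\le p<2$. We prove that every homeomorphism $\partial\X\to\partial\Y$ has a homeomorphic extension in $\W^{1,p}(\X,\C)$ if $\X$ is bounded in the metric with density $\dist(z,\partial\X)^{1-p}$ and $\partial\Y$ has finite $p$-variation in the internal metric. The first condition is necessary for every $\Y$, so for rectifiable targets it gives the exact form of a theorem of Koski and Onninen. The second cannot be weakened either. More generally, for each prescribed growth of the $p$-variation of the target, we characterize the admissible source domains by the convergence of one series. For each individual pair of domains, this condition is necessary up to a logarithmic factor.
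\end{abstract}
\maketitle

\section{Introduction}

In this paper $\X$ and $\Y$ are bounded Jordan domains in $\C$. They are simply connected except in Theorem~\ref{thm:multi} and its proof. A boundary homeomorphism $\varphi\colon\partial\X\to\partial\Y$, of either orientation, always extends to a homeomorphism $h\colon\overline\X\to\overline\Y$. The variational problems of Geometric Function Theory and Nonlinear Elasticity require an extension of finite energy. We say that $(\X,\Y)$ has the \emph{$\W^{1,p}$-extension property} if for every $\varphi$ one can choose $h\in\W^{1,p}(\X,\C)$.

\begin{question}\label{q}
Which pairs $(\X,\Y)$ have the $\W^{1,p}$-extension property?
\end{question}

Two disks have it exactly when $p<2$, see~\cite{Ve}, and we assume $1\le p<2$ throughout. Our starting point is the main result of Koski and Onninen~\cite{KO}.

\begin{theorem}[Koski--Onninen]\label{thm:KO}
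Let $\partial\Y$ be rectifiable. Then $(\X,\Y)$ has the $\W^{1,p}$-extension property if $p=1$ and $\partial\X$ is rectifiable, or if $p>1$ and $\X$ has $s$-hyperbolic growth with $s>p-1$.
\end{theorem}

Here $s$-hyperbolic growth means that the quasihyperbolic distance from a base point to $x$ is $O(\dist(x,\partial\X)^{s-1})$. Examples in~\cite{KO} show that $s=p-1$ is not enough.

Later work has concentrated on rough targets, with the unit disk $\D$ as the source. The extension property holds for John disks~\cite{KKO}, and more generally when the hyperbolic distance to a base point lies in $L^q(\Y)$ for some $q>1$~\cite{BJKXZ}. For $p>1$, Koski, Onninen and Xu~\cite{KOX} characterized the individual maps $\partial\D\to\partial\Y$ that extend. For $p=1$, Koskela, Li, Zhou and Zhu~\cite{KLZZ} proved that $(\D,\Y)$ has the extension property if and only if $\Y$ has finite internal diameter; the necessity is due to Zhou~\cite{Zh}. We determine the condition on the source, and we allow both domains to be rough.

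\begin{definition}
For a Jordan domain $\Omega$ and $x,y\in\overline\Omega$ let
\[
d_{\Omega,p}(x,y)=\inf_\gamma\int_\gamma\dist(z,\partial\Omega)^{1-p}\,|dz|\in[0,\infty],
\]
where $\gamma\subset\overline\Omega$ is a rectifiable curve from $x$ to $y$. On $\partial\Omega$ the integrand is $1$ if $p=1$ and $\infty$ if $p>1$. The supremum of $d_{\Omega,p}$ is denoted by $\diam_p\Omega$. We write $d_p=d_{\X,p}$ for the \emph{subhyperbolic metric} of $\X$ and $d_\Y=d_{\Y,1}$ for the \emph{internal metric} of $\Y$. Set
\[
P(n)=\sup\sum_{i=1}^n d_p(x_i,x_i'),\qquad V(n)=\sup\sum_{i=1}^n d_\Y(y_i,y_i')^p,
\]
where $x_i,x_i'$ (respectively $y_i,y_i'$) are the endpoints of $n$ arcs of $\partial\X$ (respectively $\partial\Y$) with disjoint interiors. We call $V(\infty)=\sup_nV(n)$ the \emph{internal $p$-variation} of $\partial\Y$.
\end{definition}

\begin{theorem}\label{thm:main}\textnormal{\textbf{($1\le p<2$)}}
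If $\diam_p\X<\infty$ and $V(\infty)<\infty$, then every homeomorphism $\varphi\colon\partial\X\to\partial\Y$ has a homeomorphic extension $h$, locally bi-Lipschitz in $\X$, with
\[
\int_\X|Dh|^p\le C_p\,(\diam_p\X)\,V(\infty).
\]
\end{theorem}

This contains Theorem~\ref{thm:KO}, and it relaxes the hypotheses on both domains. For instance, $\Y$ may be the von Koch snowflake when $p\ge\log4/\log3$. For $p=1$ the existence of an extension can also be deduced from~\cite{KLZZ}, by inverting the map constructed there and composing with a map from~\cite{Kov}. Neither hypothesis can be weakened.

\begin{theorem}\label{thm:sharp}\quad
\begin{enumerate}
\item If $\diam_p\X=\infty$, then for \emph{every} $\Y$ there is a homeomorphism $\partial\X\to\partial\Y$ with no continuous extension in $\W^{1,p}(\X,\C)$.
\item There is a Jordan domain $\X_0$ with $\diam_p\X_0<\infty$ such that $(\X_0,\Y)$ has the $\W^{1,p}$-extension property only if $V(\infty)<\infty$.
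\end{enumerate}
\end{theorem}

In particular, \emph{if $\partial\Y$ is rectifiable, then $(\X,\Y)$ has the $\W^{1,p}$-extension property if and only if $\diam_p\X<\infty$.}

A rougher target requires a better source, and the exchange can be described exactly. A \emph{gauge} is a nondecreasing concave sequence $v$ with $v(0)=0<v(1)$. With $P(0)=0$ and $\Delta v(n)=v(n)-v(n-1)$, put
\[
\langle P,v\rangle=\sum_{n=1}^\infty\Delta P(n)\,\Delta v(n).
\]
This is understood to be $\infty$ if $P(1)=\infty$.

\begin{theorem}\label{thm:gauge}\textnormal{\textbf{($1\le p<2$)}}
For a Jordan domain $\X$ and a gauge $v$ the following are equivalent.
\begin{enumerate}
\item $\langle P,v\rangle<\infty$.
\item $(\X,\Y)$ has the $\W^{1,p}$-extension property for every Jordan domain $\Y$ with $V(n)=O(v(n))$.
\end{enumerate}
\end{theorem}

Bounded gauges correspond to Theorem~\ref{thm:main}. The choice $\X=\D$, $p=1$, $v(n)=n$ gives the sufficiency result of~\cite{KLZZ} quoted above. For $\X=\D$ the theorem also covers all targets of finite internal $q$-variation with $q<p/(p-1)$. These include the targets of~\cite{BJKXZ}, for which one can take $q=2$ by Lemma~2.1 of that paper. For an individual pair we have the following converse.

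\begin{theorem}\label{thm:pair}
The pair $(\X,\Y)$ has the $\W^{1,p}$-extension property if $\sum_nP(n)V(n)/n^2<\infty$, and only if $\sup_nP(n)V(n)/n<\infty$.
\end{theorem}

Thus we fall short of a complete answer to Question~\ref{q} by a logarithmic factor. Example~\ref{ex:gap} shows that for $p>1$ no condition that is monotone in $P$ and $V$ can close this gap.

Finally, we treat the multiply connected case. The metrics are defined as before, and $V$ takes all boundary components into account.

\begin{theorem}\label{thm:multi}
Let $\X$ and $\Y$ be $\ell$-connected Jordan domains with $V(\infty)<\infty$. Then $\diam_p\X<\infty$ if and only if the boundary values of every homeomorphism $\overline\X\to\overline\Y$ are those of a homeomorphism in $\W^{1,p}(\X,\C)$.
\end{theorem}

Several ingredients have earlier sources. The metric $d_p$ goes back to~\cite{GM}, and its connection with Sobolev functions to~\cite{BK,Sh}. Section~\ref{sec:sub} uses variants of the estimates in those papers and of the weighted Gehring--Hayman inequality of~\cite{KRZ}. The sequences $P$ and $V$ are moduli of variation in the sense of~\cite{Ch}, and $\langle P,v\rangle$ is modelled on Young's condition for Stieltjes integrals~\cite{Yo}. Our construction combines the Jerison--Kenig map~\cite{JK}, brought to this problem in~\cite{KKO}, with the method of mapping a dyadic grid and filling its cells from~\cite{KO2,KOX}.

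\section{Preliminaries}

Constants implicit in $\lesssim$ and $\approx$ depend only on $p$. We write $\T=\partial\D$ and $\delta(z)=\dist(z,\partial\X)$, and we fix a Riemann map $g\colon\overline\D\to\overline\X$. By Koebe's theorems, $\delta(g(z))\approx(1-|z|)|g'(z)|$, and both sides vary by a bounded factor on sets of bounded hyperbolic diameter.

\subsection{Two known results}
\begin{theorem}[Gehring--Hayman, see {\cite[Theorem 4.20]{Po}}]\label{thm:GH}
In a Jordan domain $\Omega$, the hyperbolic geodesic joining $x,y\in\overline\Omega$ has length $\lesssim d_{\Omega,1}(x,y)$.
\end{theorem}
Our competing curves may touch $\partial\Omega$. This causes no difficulty: apply the usual statement in Jordan domains decreasing to $\overline\Omega$ whose Riemann maps converge uniformly \cite[Theorem 2.11]{Po}, and use Fatou's lemma.

\begin{theorem}[Kovalev \cite{Kov}]\label{thm:Kov}
A bi-Lipschitz embedding $\T\to\C$ with Lipschitz constant $L$ extends to a bi-Lipschitz embedding of $\overline\D$ with Lipschitz constant at most $CL$, where $C$ is absolute.
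\end{theorem}

\subsection{Variations}
The sequences $P$ and $V$ are nondecreasing, while $P(n)/n$ and $V(n)/n$ are nonincreasing. Hence, when finite, their least concave majorants satisfy $\widehat P\le2P$ and $\widehat V\le2V$. For a nondecreasing sequence $A$ with $A(0)=0$, summation by parts gives
\begin{equation}\label{eq:abel}
\langle A,v\rangle=\sum_{n\ge1}A(n)\bigl(\Delta v(n)-\Delta v(n+1)\bigr)+A(\infty)\,\Delta v(\infty).
\end{equation}
In particular $\langle A,v\rangle$ is monotone in $A$.

\subsection{The subhyperbolic metric}\label{sec:sub}
By the Arzel\`a--Ascoli theorem, $d_p$ is lower semicontinuous on $\overline\X\times\overline\X$, and shortest curves exist whenever the distance is finite.

Let $\mathcal D$ be the family of closed dyadic arcs of $\T$, including $\T$ itself. For $I\in\mathcal D$ with normalized length $|I|$ and midpoint $\zeta_I$, put
\[
z_I=(1-|I|)\zeta_I,\qquad \delta_I=\delta(g(z_I)),\qquad w_I=\delta_I^{2-p}.
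\]
The disks $B(g(z_I),c\delta_I)$ are pairwise disjoint for a small absolute $c$. For $\zeta\in\T$ and $0<\eta\le1$, the sum
\[
R(\zeta,\eta)=\sum_{I\ni\zeta,\ |I|\le\eta}w_I
\]
is comparable to the $d_p$-length of the image of the segment $[(1-\eta)\zeta,\zeta)$. We say that a continuum $K\subset\overline\D$ \emph{passes} $I$ if $\dist(z_I,K)\le20|I|$ and $\diam K\ge|I|/20$.

\begin{lemma}\label{lem:pass}
There is an absolute constant $C_0$ such that the disks $B_I=B(g(z_I),C_0\delta_I)$ satisfy $\Hd(g(K)\cap B_I)\gtrsim\delta_I$ whenever $K$ passes $I$.
\end{lemma}
\begin{proof}
After a M\"obius transformation of $\D$ we have $z_I=0$ and $\diam K\gtrsim1$. It suffices to show that $\diam g(K)\gtrsim\delta_I$ and $\dist(g(0),g(K))\lesssim\delta_I$. If $K$ meets $\{|z|\le3/4\}$, this follows from Koebe's theorems.

Otherwise let $E=\{|z|=1/2\}$. The curves joining $E$ to $K$ in $\D$ have modulus $\gtrsim1$. Conformal invariance and comparison with a round annulus give
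\[
\dist(g(E),g(K))\lesssim\min\{\diam g(E),\diam g(K)\}.
\]
By Koebe's theorems, $\diam g(E)\lesssim\delta_I\lesssim\dist(g(E),g(K))$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:rho}
Let $p>1$ and $q=p/(p-1)$. For a finite family $\mathcal I\subset\mathcal D$ put $W=\sum_{I\in\mathcal I}w_I$ and $\rho=\max_{I\in\mathcal I}\delta_I^{1-p}\chi_{B_I}$. Then $\rho\lesssim\delta^{1-p}$ on $\overline\X$ and $\int\rho^q\lesssim W$. If $K$ passes every $I\in\mathcal I$, then $\int_{g(K)}\rho\,d\Hd\gtrsim W$.
\end{lemma}
\begin{proof}
We have $\delta\lesssim\delta_I$ on $B_I$, and $\int\rho^q\le\sum\delta_I^{-p}|B_I|\lesssim W$. For each $k\in\mathbb Z$, a point lies in boundedly many $B_I$ with $2^k\le\delta_I<2^{k+1}$, because the disks $B(g(z_I),c\delta_I)$ are disjoint. Summing a geometric series gives $\sum_{I\in\mathcal I}\delta_I^{1-p}\chi_{B_I}\lesssim\rho$. Now apply Lemma~\ref{lem:pass}.
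\end{proof}

Let $L(n)$ be the supremum of $\sum_{I\cap S\ne\emptyset}w_I$ over all sets $S\subset\T$ with at most $n$ points.

\begin{lemma}\label{lem:LP}
If $\zeta,\zeta'\in\T$ and $|\zeta-\zeta'|\ge\eta/4$, then
\begin{equation}\label{eq:radial}
R(\zeta,\eta)\lesssim d_p(g(\zeta),g(\zeta')).
\end{equation}
Moreover $L(1)\approx P(1)\approx\diam_p\X$. If $p>1$, then $L(n)\lesssim P(n)$ for all $n$.
\end{lemma}
\begin{proof}
Every curve from $\zeta$ to $\zeta'$ passes the arcs occurring in $R(\zeta,\eta)$, so for $p>1$ inequality \eqref{eq:radial} follows from Lemma~\ref{lem:rho}. For $p=1$ use Theorem~\ref{thm:GH} and the fact that the corresponding points $z_I$ lie within bounded hyperbolic distance of the geodesic from $\zeta$ to $\zeta'$. Joining points to $g(0)$ along images of radii, we get $P(1)\le\diam_p\X\lesssim L(1)\lesssim P(1)$.

Let $p>1$ and $\#S\le n$. Join the cyclically consecutive points of $g(S\cup\{1,-1\})$ by shortest curves. The resulting closed curve has $d_p$-length at most $P(n+2)\le3P(n)$, and its preimage passes every $I$ that meets $S$. Lemma~\ref{lem:rho} finishes the proof.
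\end{proof}

\begin{lemma}\label{lem:cheap}
If an arc $\Lambda\subset\T$ has harmonic measure $\gtrsim1$ at $z\in\D$, then $d_p(g(z),g(\Lambda))\lesssim\delta(g(z))^{2-p}$.
\end{lemma}
\begin{proof}
Normalize so that $z=0$, $g(0)=0$ and $g'(0)=1$. The $H^{1/4}$-norm of $g$ is then bounded by an absolute constant, by Prawitz's inequality. By the Hardy--Littlewood maximal theorem (see~\cite{Du} for both), there is a set $\Lambda'\subset\Lambda$ of measure $\gtrsim1$ such that $|g(r\zeta)|\lesssim1$ for all $\zeta\in\Lambda'$ and $r<1$. Since $g$ is injective, comparing areas gives $\int_{\Lambda'}\int_0^1|g'(r\zeta)|^2\,dr\,|d\zeta|\lesssim1$. So $\int_0^1|g'(r\zeta)|^2\,dr\lesssim1$ for some $\zeta\in\Lambda'$. As $2(p-1)/p<1$, H\"older's inequality yields $\int_0^1(1-r)^{1-p}|g'(r\zeta)|^{2-p}\,dr\lesssim1$.
\end{proof}

The next lemma is our basic lower bound for the energy.

\begin{lemma}\label{lem:energy}
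Let $x\in\partial\X$, let $\Lambda\subset\partial\X\setminus\{x\}$ be a nondegenerate closed arc, and let $0<s<d_p(x,\Lambda)$. Then $x$ has a neighborhood $O$ in $\partial\X$ with the following property. Suppose that $u\in\W^{1,p}(\X)$ is continuous, $U\subset\X$ is a Borel set, and $U\cap\{u=t\}$ contains at least $m(t)$ disjoint crosscuts from $O$ to $\Lambda$, with $m$ measurable. Then
\[
\int_U|\nabla u|^p\gtrsim s\Bigl(\int_\R m(t)\,dt\Bigr)^p.
\]
\end{lemma}
\begin{proof}
We use the coarea formula $\int_U\rho|\nabla u|=\int_\R\int_{U\cap\{u=t\}}\rho\,d\Hd\,dt$ for continuous Sobolev functions~\cite{MSZ}. If $p=1$, take $\rho=1$ and choose $O$ with $d_1(O,\Lambda)>s$, using lower semicontinuity.

Let $p>1$ and $\zeta=g^{-1}(x)$, and let $\zeta'$ be an endpoint of $g^{-1}(\Lambda)$ nearest to $\zeta$. Put $\eta=\min\{1,|\zeta-\zeta'|\}$ and $\eta'=\min\{\eta,|g^{-1}(\Lambda)|\}$. Consider the arcs $I\ni\zeta$ with $|I|\le\eta$, together with the arcs $I\ni\zeta'$ with $\eta'/2\le|I|\le\eta$. Travel radially from $\zeta$ to $(1-\eta)\zeta$, across to $(1-\eta)\zeta'$, radially to $(1-\eta')\zeta'$, and then to $g^{-1}(\Lambda)$ by Lemma~\ref{lem:cheap}. This shows that the total weight of these arcs is $\gtrsim d_p(x,\Lambda)$. Choose a finite subfamily $\mathcal I$ of weight $W\gtrsim s$.

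If $O$ is small enough, the preimage of each crosscut from $O$ to $\Lambda$ passes all $I\in\mathcal I$. With $\rho$ from Lemma~\ref{lem:rho},
\[
W\int_\R m(t)\,dt\lesssim\int_U\rho|\nabla u|\lesssim W^{1-1/p}\|\nabla u\|_{L^p(U)}.\qedhere
\]
\end{proof}

If $x,x'\in\partial\X$ and $d_p(x,x')>s$, then by lower semicontinuity the lemma applies with a small arc $\Lambda$ around $x'$.

\subsection{Chords}
A \emph{chord} of $\Y$ is a component of the intersection of $\Y$ with a horizontal or vertical line. The measure $\mu$ of a family of chords is obtained by counting its members on each line and integrating over the lines in both directions.

\begin{lemma}\label{lem:crofton}
If $y,y'\in\partial\Y$ and $d_\Y(y,y')<\infty$, then the chords separating $y$ from $y'$ have measure $\approx d_\Y(y,y')$.
\end{lemma}
\begin{proof}
The chords meeting a curve in $\Y$ have measure at most twice its length. Theorem~\ref{thm:GH} therefore gives the upper bound. It also reduces the lower bound to interior points $z,z'$, which we let tend to $y,y'$ along the geodesic.

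Fix a polygonal path $\gamma\subset\Y$ from $z$ to $z'$, and exhaust $\Y$ by polygonal Jordan domains $\Y_k\supset\gamma$. On all but finitely many lines, the shortest path from $z$ to $z'$ in $\overline{\Y_k}$ crosses each closed chord of $\Y_k$ at most once, so each chord that it crosses separates $z$ from $z'$. The separating chords of $\Y_k$ thus have measure at least the length of this path, which is at least $d_\Y(z,z')$.

A chord separates $z$ from $z'$ exactly when $\gamma$ crosses it an odd number of times. On almost every line $\gamma$ has finitely many crossing points, and for large $k$ the chords of $\Y_k$ and of $\Y$ group these points in the same way. Dominated convergence completes the proof.
\end{proof}

\section{Sobolev integrability of a dyadic extension}

Fix $\varphi$, and for $I\in\mathcal D$ let $\omega(I)$ be the $d_\Y$-diameter of $\varphi(g(I))$. We assume that $V(1)<\infty$, so that these numbers are finite. Theorem~\ref{thm:main} and the case $p>1$ of the sufficiency in Theorem~\ref{thm:gauge} will be derived at the end of this section from two results.

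\begin{theorem}\label{thm:dyadic}
The map $\varphi$ has a homeomorphic extension $h$, locally bi-Lipschitz in $\X$, with $\int_\X|Dh|^p\lesssim\sum_{I\in\mathcal D}w_I\,\omega(I)^p$.
\end{theorem}

\begin{proposition}\label{prop:tree}
If $v$ is a gauge and $V\le v$, then $\sum_{I\in\mathcal D}w_I\,\omega(I)^p\le\langle L,v\rangle$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
\emph{Step 1. A model map.} Let $f\colon\overline\D\to\overline\Y$ be a Riemann map. After reflecting $\Y$ and rotating, $f^{-1}\circ\varphi\circ g$ lifts under $\theta\mapsto e^{2\pi i\theta}$ to an increasing homeomorphism $\psi$ of $\R$ with $\psi(0)=0$ and $\psi(\theta+1)=\psi(\theta)+1$. The formula
\[
z(a,b)=\exp\bigl(\pi i(a+b)-\pi(b-a)\bigr),\qquad a\le b,
\]
identifies $\overline\D\setminus\{0\}$ with a half-plane modulo the translation by $(1,1)$. Define
\[
H_0(z(a,b))=f\bigl(z(\psi(a),\psi(b))\bigr),\qquad H_0(0)=f(0).
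\]
This is a homeomorphism $\overline\D\to\overline\Y$ with boundary values $\varphi\circ g$.

\emph{Step 2. Cells.} For $m\ge1$ consider the squares $A\times B$, where $A$ and $B$ are disjoint closed dyadic intervals of length $2^{-m}$, $A$ lies to the left of $B$, and their parents are adjacent. These squares tile the region $\{a<b,\ \lfloor b\rfloor-\lfloor a\rfloor\le1\}$. Their images under $z$ will be called cells. The rest of $\D$ is one central cell with piecewise smooth boundary and no cusps.

On a square of generation $m$ we have $2^{-m}\le b-a\le4\cdot2^{-m}$. Hence touching squares have comparable sizes, and the corners of all squares divide the boundary of a cell of generation $m$ into edges of length $\approx2^{-m}$. Such a cell is uniformly bi-Lipschitz equivalent to a disk of radius $2^{-m}$.

\emph{Step 3. Edges.} Let $\widetilde A$ be the smallest interval containing $A\cup B$, and let $\widetilde\omega$ be the $d_\Y$-diameter of $\varphi(g(e^{2\pi i\widetilde A}))$. We claim that $H_0$ maps each side of the cell onto a curve of length $\lesssim\widetilde\omega$.

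Put $\eta=|\psi(\widetilde A)|\le2$. The image of a side is contained in the image under $f$ of a spiral
\[
t\mapsto\zeta e^{\pi(\pm i-1)t},\qquad 0<t\le\eta,
\]
where $\zeta\in e^{2\pi i\psi(\widetilde A)}$. This spiral stays within bounded hyperbolic distance of the point $\zeta e^{-\pi t}$. By Koebe's theorems its image has length $\lesssim\int_{e^{-\pi\eta}}^1|f'(r\zeta)|\,dr$. The set $e^{2\pi i\psi(\widetilde A)}$ contains a point $\zeta'$ with $|\zeta-\zeta'|\ge\eta$. Inequality \eqref{eq:radial}, applied to $\Y$ with exponent $1$, bounds the last integral by a constant times $d_\Y(f(\zeta),f(\zeta'))\le\widetilde\omega$.

\emph{Step 4. Filling the cells.} On each edge let $H$ be the constant speed parametrization of its image under $H_0$, with the same values at the endpoints. The image of the boundary of a cell is a piecewise analytic Jordan curve without cusps. So $H$ is bi-Lipschitz on this boundary, with Lipschitz constant $\lesssim2^m\widetilde\omega$. For the central cell the bound is $\omega(\T)$. Extend $H$ to each cell by Theorem~\ref{thm:Kov}.

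Since $H$ and $H_0$ map every cell onto the same set, $H$ extends to a homeomorphism $\overline\D\to\overline\Y$ with boundary values $\varphi\circ g$. It is locally bi-Lipschitz in $\D$. For $h=H\circ g^{-1}$ we have
\[
\int_\X|Dh|^p=\int_\D|DH|^p|g'|^{2-p}.
\]
The interval $\widetilde A$ projects onto at most four arcs $I\in\mathcal D$ of generation $m$. We have $\widetilde\omega\le\sum\omega(I)$, and $2^{-m}|g'|\approx\delta_I$ on the cell for each of them. The cell therefore contributes $\lesssim\sum w_I\omega(I)^p$, and the central cell contributes $\lesssim w_\T\omega(\T)^p$. Each $I$ is used boundedly many times.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
We may discard all arcs beyond some fixed generation. Let $\tau(I)$ be the largest total weight of a descending chain of arcs starting with $I$. Link each arc to one child with the largest value of $\tau$. This splits the arcs into disjoint chains, with total weights $a_1\ge a_2\ge\cdots$. The arcs in a chain have a common point, so $a_1+\dots+a_n\le L(n)$.

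Along the $k$th chain the intervals $[\tau(I)-w_I,\tau(I))$ tile $[0,a_k)$. Thus a number $s>0$ lies in exactly $N(s)=\#\{k:a_k>s\}$ such intervals. The corresponding arcs have disjoint interiors, because $\tau(J)\le\tau(I)-w_I$ when $J\subsetneq I$. Consequently, by \eqref{eq:abel},
\[
\sum_Iw_I\,\omega(I)^p\le\int_0^\infty v(N(s))\,ds=\sum_ka_k\,\Delta v(k)\le\langle L,v\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $v(n)=V(\infty)$ for $n\ge1$. Then $\langle L,v\rangle=L(1)V(\infty)\approx(\diam_p\X)V(\infty)$ by Lemma~\ref{lem:LP}.
\end{proof}

To recover Theorem~\ref{thm:KO}, note that $V(\infty)\le\Hd(\partial\Y)^p$, and that $P(1)\le\Hd(\partial\X)$ when $p=1$. Under $s$-hyperbolic growth, $\delta_I=O(m^{-1/(1-s)})$ for arcs of generation $m$, so $L(1)<\infty$ if $s>p-1$.

\begin{proof}[Proof of Theorem~\ref{thm:gauge}, $(1)\Rightarrow(2)$ for $p>1$]
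Multiplying $v$ by a constant, we may assume $V\le v$. By Lemma~\ref{lem:LP} and \eqref{eq:abel}, $\langle L,v\rangle\lesssim\langle P,v\rangle<\infty$. Apply Theorem~\ref{thm:dyadic} and Proposition~\ref{prop:tree}.
\end{proof}

\section{The case $p=1$}

For $p=1$ the estimate $L\lesssim P$ fails already in the disk. We use instead the identity $\int|Dh^{-1}|=\int|Dh|$, valid for locally bi-Lipschitz homeomorphisms in the plane. Applying Theorem~\ref{thm:main} to a boundary map or to its inverse, we see that every homeomorphism $\partial\Omega\to\partial\Omega'$ between Jordan curves has a homeomorphic extension with
\begin{equation}\label{eq:two}
\int_\Omega|Dh|\lesssim\min\bigl\{(\diam_1\Omega)\,\Hd(\partial\Omega'),\ \Hd(\partial\Omega)\,\diam_1\Omega'\bigr\},
\end{equation}
provided the right side is finite.

\begin{proof}[Proof of Theorem~\ref{thm:gauge}, $(1)\Rightarrow(2)$ for $p=1$]
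Assume $V\le v$. Both $\diam_1\X$ and $\diam_1\Y$ are finite. If $v$ is bounded, then $\partial\Y$ is rectifiable. If $v(n)/n\not\to0$, then $P$ is bounded and $\partial\X$ is rectifiable. In both cases \eqref{eq:two} applies. So let $v(n)\to\infty$ and $v(n)/n\to0$.

\emph{Step 1. Scales.} We use a device of Oskolkov~\cite{Os}. Put $n_0=1$ and $t_k=v(n_k)/n_k$, where $n_{k+1}$ is the least $n$ with $v(n)\ge2v(n_k)$ and $v(n)/n\le t_k/2$. Then $n_{k+1}\ge4n_k$, and minimality gives
\begin{equation}\label{eq:alt}
v(n_{k+1})\le4v(n_k)\qquad\text{or}\qquad t_k\le4t_{k+1}.
\end{equation}
Summing two geometric series, we get $\sum_k\min\{m,n_k\}\,t_k\le4v(m)$ for all $m$.

We have $\langle\widehat P,v\rangle\le2\langle P,v\rangle<\infty$ and $v$ is unbounded, so $\Delta\widehat P(n)\to0$. Hence $\widehat P(n)=\sum_mc_m\min\{m,n\}$ with $c_m\ge0$, and
\begin{equation}\label{eq:osk}
\sum_kP(n_k)\,t_k\le4\sum_mc_mv(m)=4\langle\widehat P,v\rangle<\infty.
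\end{equation}

\emph{Step 2. Partitions.} Among the closed arcs of $\partial\X$ whose endpoints have $d_1$-distance greater than $P(n)/n$, no $n$ are pairwise disjoint. By the piercing property of intervals and compactness, some set of at most $n$ points meets all of them. By lower semicontinuity, the closed arcs between consecutive points of this set, which we call its \emph{gaps}, have $d_1$-diameter at most $P(n)/n$. The same argument applies to $\partial\Y$.

We thus obtain finite sets $S_0\subset S_1\subset\cdots\subset\partial\X$ with $3\le\#S_k\lesssim n_k$ such that each gap $I$ of $S_k$ has the following properties. Its $d_1$-diameter is at most $P(n_k)/n_k$, the $d_\Y$-diameter of $\varphi(I)$ is at most $t_k$, and $S_{k+1}$ contains the midpoint of $I$ in the parametrization $g$.

\emph{Step 3. Polygons.} For a gap $I$ of $S_k$, let $\X_I$ be the ideal hyperbolic polygon in $\X$ with vertices $S_{k+1}\cap I$, and let $\Y_I$ be the polygon in $\Y$ with the image vertices. These are Jordan domains. Each point of $\overline{\X_I}$ lies on a geodesic from an endpoint of $I$ to another point of $I$, and $\X_I$ is hyperbolically convex. Theorem~\ref{thm:GH} therefore gives
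\[
\diam_1\X_I\lesssim P(n_k)/n_k,\qquad\sum_I\Hd(\partial\X_I)\lesssim P(n_{k+1}),
\]
where the sum runs over the gaps of $S_k$. Likewise $\diam_1\Y_I\lesssim t_k$ and $\sum_I\Hd(\partial\Y_I)\lesssim v(n_{k+1})$.

Map each side of each polygon homeomorphically onto the corresponding geodesic in $\Y$, in agreement with $\varphi$ at the vertices. Extend to the polygons by \eqref{eq:two}, including the central one with vertices $S_0$. By \eqref{eq:alt}, the polygons of level $k$ have total energy
\[
\lesssim\min\Bigl\{\frac{P(n_k)}{n_k}\,v(n_{k+1}),\ P(n_{k+1})\,t_k\Bigr\}\lesssim P(n_k)t_k+P(n_{k+1})t_{k+1}.
\]
This is summable by \eqref{eq:osk}. The polygons form a locally finite tiling of $\X$ with analytic interfaces, so we obtain a homeomorphism $h\colon\X\to\Y$ in $\W^{1,1}(\X,\C)$. The regions cut off by the geodesics over the gaps of $S_k$ are mapped onto the corresponding regions of $\Y$, and the diameters of both tend to zero uniformly as $k\to\infty$. Hence $h$ has boundary values $\varphi$.
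\end{proof}

\section{Sharpness of the extension theorems}

We order a half-open boundary arc $[x_0,x_*)$ towards its missing endpoint, and call its subarcs $[x,x_*)$ \emph{tails}. Consider two such arcs, in $\partial\X$ and $\partial\Y$. Suppose that for all $M$ and all tails $I,J$ there is an increasing homeomorphism $\psi$ between compact subarcs of $I$ and $J$ that \emph{forces energy $M$}. By this we mean that $\int|Dh|^p\ge M$ for every homeomorphic $\W^{1,p}$-extension $h$ of any boundary homeomorphism containing $\psi$. Taking $M=1,2,\dots$ in successive tails and filling the remaining arcs arbitrarily, we obtain a boundary homeomorphism with no homeomorphic $\W^{1,p}$-extension. The same applies to continuous extensions.

\subsection{Infinite diameter}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
We have $P(1)=\infty$. By bisection, the triangle inequality and lower semicontinuity, there is a half-open arc in $\partial\X$ all of whose tails have infinite $d_p$-diameter. Take any half-open arc in $\partial\Y$, and let $I,J$ be tails.

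Choose $y$ inside $J$, a number $\varepsilon>0$, and three consecutive compact arcs $J^-,J^0,J^+\subset J$ such that $|{\cdot}-y|<\varepsilon$ on $J^0$ and $|{\cdot}-y|>2\varepsilon$ on the closure of the rest of $\partial\Y$ outside the three arcs. Given $s$, choose $x<x'$ inside $I$ with $d_p(x,x')>s$, and small disjoint closed arcs $O\ni x$ and $\Lambda\ni x'$ as in Lemma~\ref{lem:energy}. Let $\psi$ map $O$, the arc between $O$ and $\Lambda$, and $\Lambda$ onto $J^-$, $J^0$ and $J^+$.

Let $h$ be a continuous $\W^{1,p}$-extension and $u=|h-y|$. Then $u<\varepsilon$ on one of the two arcs complementary to $O\cup\Lambda$, and $u>2\varepsilon$ on the other. Meyers--Serrin smoothing preserves the boundary values and changes the norm arbitrarily little, so we may assume that $u$ is smooth in $\X$. For almost every $t\in(\varepsilon,2\varepsilon)$, the set $\{u=t\}$ has finite length and consists of closed curves and of arcs with ends in $O\cup\Lambda$. It meets a fixed smooth crosscut joining the two complementary arcs transversally, an odd number of times. Hence one of its components joins $O$ to $\Lambda$. Lemma~\ref{lem:energy} gives $\int|Dh|^p\gtrsim s\varepsilon^p$, and $s$ is arbitrary.
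\end{proof}

The extension property also fails, for every $\X$, if $V(1)=\infty$. To see this, exchange the roles of the domains in the construction above. Now $\psi$ maps two arcs $I^-,I^+$ near a point $x\in\partial\X$ onto arcs whose $d_\Y$-distance exceeds $s$. For almost every $r\in(\varepsilon,2\varepsilon)$, the circle $|z-x|=r$ contains a crosscut from $I^-$ to $I^+$. Its image under a homeomorphic extension has length at least $s$, so $\int|Dh|\ge\varepsilon s$.

We may therefore assume from now on that $P(1)$ and $V(1)$ are finite. For boundary arcs $I$ and $J$, define $P_I$ and $V_J$ using only closed subarcs of $I$ and $J$. If removing a point splits $I$ into $I_1$ and $I_2$, then
\begin{equation}\label{eq:split}
P_I(n)\le P_{I_1}(n)+P_{I_2}(n)+2P(1),
\end{equation}
and similarly for $V_J$.

\subsection{Individual pairs}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
The sufficiency follows from the implication $(1)\Rightarrow(2)$ of Theorem~\ref{thm:gauge}, since
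\[
\langle P,\widehat V\rangle\le\langle\widehat P,\widehat V\rangle\le4\sum_nP(n)V(n)/n^2.
\]

Suppose that $P(n)V(n)/n$ is unbounded. Recall that $P(n)\le nP(1)$ and $V(n)\le nV(1)$. By \eqref{eq:split} and bisection of both boundaries, there are half-open arcs such that $P_I(n)V_J(n)/n$ is unbounded for all their tails $I,J$. Fix such tails. We can choose $n$ and points $x_{-1}<x_0<\dots<x_{n+1}$ in $I$ and $y_0<\dots<y_n$ in $J$ such that, with
\[
\Sigma_\X=\sum_{k=0}^{n-1}d_p(x_k,x_{k+1}),\qquad\Sigma_\Y=\sum_{i=0}^{n-1}d_\Y(y_i,y_{i+1})^p,
\]
the quantity $\Sigma_\X\Sigma_\Y/n$ is as large as we wish. Then $\Sigma_\X$ and $\Sigma_\Y$ are large too. We construct $\psi$ forcing energy $\gtrsim\Sigma_\X\Sigma_\Y/n$.

\emph{Step 1. The target.} Let $J_i=[y_i,y_{i+1}]$, and ignore the lines through the points $y_i$. By Lemma~\ref{lem:crofton}, the chords with exactly one endpoint in $J_i$ have measure $\gtrsim d_\Y(y_i,y_{i+1})$. Those whose other endpoint lies outside $[y_0,y_n]$ have total measure $\lesssim V(1)^{1/p}$, summed over all $i$. Each remaining chord is horizontal or vertical, and ends in an earlier or a later arc $J_j$.

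Since $\Sigma_\Y$ is large, one of these four types accounts for a fixed fraction of it. By symmetry, reversing both orders if necessary, we may assume that the families $\mathcal F_i$ of horizontal chords from $J_i$ to later arcs satisfy
\[
\sum_i\beta_i^p\gtrsim\Sigma_\Y,\qquad\text{where }\beta_i=\mu(\mathcal F_i).
\]
These families are pairwise disjoint.

\emph{Step 2. The source.} For $0\le k<n$ let $\Lambda_k=[x_{k+1},x_{n+1}]$ and $\lambda_k=d_p(x_k,\Lambda_k)$. Put $\lambda_k=0$ for other $k$. Every curve in $\overline\X$ from $x_k$ to $\Lambda_k$ meets a shortest curve joining the endpoints of $\Lambda_k$. Therefore
\[
d_p(x_k,x_{k+1})+d_p(x_k,x_{n+1})\le2\lambda_k+d_p(x_{k+1},x_{n+1}).
\]
Summing over $k$ gives $2\sum_k\lambda_k\ge\Sigma_\X-P(1)\ge\Sigma_\X/2$.

\emph{Step 3. Matching.} Averaging over the $2n-1$ relevant shifts, we find an integer $m$ with
\[
\sum_i\beta_i^p\lambda_{i+m}\gtrsim\Sigma_\X\Sigma_\Y/n.
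\]
Whenever $i$ and $k=i+m$ both lie in $\{0,\dots,n-1\}$, let $\psi$ map $[x_k,x_{k+1}]$ onto $J_i$. If some later arcs $J_j$ are left over, let $\psi$ map $[x_n,x_{n+1}]$ onto their union. Let $O_k$ be the neighborhood of $x_k$ given by Lemma~\ref{lem:energy} for $\Lambda_k$ and $s=\lambda_k/2$. We arrange that $\psi$ maps $O_k\cap[x_k,x_{k+1}]$ onto so large a part of $J_i$ that it contains an endpoint of at least half of the chords in $\mathcal F_i$, in measure.

For a homeomorphic extension $h$, the preimages of these chords are crosscuts from $O_k$ to $\Lambda_k$ lying in level sets of $\operatorname{Im}h$. The Borel sets $U_i=h^{-1}(\bigcup\mathcal F_i)$ are disjoint. By Lemma~\ref{lem:energy},
\[
\int_\X|Dh|^p\ge\sum_i\int_{U_i}|\nabla\operatorname{Im}h|^p\gtrsim\sum_i\beta_i^p\lambda_{i+m}\gtrsim\Sigma_\X\Sigma_\Y/n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
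Attach to one side of a square a sequence of disjoint corridors, shrinking to a corner. For $p>1$ let the $k$th corridor be a rectangle of length $2^{-k}$ and width $2^{-k/(p-1)}$. For $p=1$ let it be a thin zigzag corridor of length $1$ and diameter about $2^{-k}$. Each corridor has $d_p$-length $\approx1$. The resulting Jordan domain $\X_0$ thus has $\diam_p\X_0<\infty$ and $P(n)\gtrsim n$. Now apply Theorem~\ref{thm:pair}.
\end{proof}

\subsection{Prescribed growth of the variation}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}, $(2)\Rightarrow(1)$]
Let $\langle P,v\rangle=\infty$ and $v(1)=1$. If $P(1)=\infty$, use Theorem~\ref{thm:sharp}(1) with $\Y=\D$. Otherwise choose a nonincreasing sequence $b_n\to0$ with $b_1=1$, $b_n^p\le\Delta v(n)$ and $\sum_n\Delta P(n)\,b_n^p=\infty$. For $j\ge0$ put $n_j=\#\{n:b_n\ge2^{-j}\}$. Then $\sum_j2^{-jp}P(n_j)=\infty$. By \eqref{eq:split} and bisection, there is a half-open arc such that $\sum_j2^{-jp}P_I(n_j)=\infty$ for all its tails $I$. We identify $g(e^{i\theta})$ with $\theta$.

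\emph{Step 1. One block.} Given a tail $I$ and an integer $l\ge1$, choose $m$ with
\[
2^{-lp}\sum_{j\le m}2^{-jp}P_I(n_j)\ge l.
\]
Choose finite sets $S_0\subset\dots\subset S_m\subset I$ with the same first and last points, and with $\#S_j\lesssim n_0+\dots+n_j$, such that the $d_p$-distances between consecutive points of $S_j$ add up to at least $P_I(n_j)/2$. This is possible because inserting points does not decrease such a sum.

Let $\varepsilon>0$ be small. For consecutive points $\theta<\theta'$ of $S_j$, consider the trapezoidal function that vanishes outside $[\theta+j\varepsilon,\theta'-j\varepsilon]$ and equals $2^{-j}$ on $[\theta+(j+1)\varepsilon,\theta'-(j+1)\varepsilon]$. Let $F_l$ be the sum of all these functions for $j\le m$. Each trapezoid of level $j+1$ stands on the flat top of one of level $j$.

Consequently, if $0<t-\sum_{i<j}2^{-i}<2^{-j}$, then $\{F_l>t\}$ has exactly one component between any two consecutive points $\theta,\theta'$ of $S_j$, and its ends lie within $(m+1)\varepsilon$ of $\theta$ and $\theta'$. We take $\varepsilon$ so small that Lemma~\ref{lem:energy} applies to these neighborhoods with $s=d_p(\theta,\theta')/2$, for all the finitely many pairs.

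\emph{Step 2. The target.} Place the blocks $F_1,F_2,\dots$ in successive tails, with disjoint supports, and put $F=\sum_l2^{-l}F_l$. This function is continuous. Define
\[
\Y=\{re^{i\theta}:0\le r<1+F(\theta)\},\qquad\varphi(g(e^{i\theta}))=(1+F(\theta))e^{i\theta}.
\]
A trapezoid of level $j$ in the $l$th block is swept out by circular crosscuts of $\Y$, whose radii fill an interval of length $2^{-l-j}$. Different trapezoids give disjoint subsets of $\Y$. If $h\in\W^{1,p}$ were a homeomorphic extension of $\varphi$, then Lemma~\ref{lem:energy}, applied to $u=|h|$ on the preimages of these subsets, would give
\[
\int_\X|Dh|^p\gtrsim2^{-lp}\sum_{j\le m}2^{-jp}P_I(n_j)\ge l
\]
for every $l$. This is impossible.

\emph{Step 3. The variation of $\partial\Y$.} The internal distance between the endpoints of an arc of $\partial\Y$ is bounded by a constant times the sum of its angular length and the oscillation of $F$ on it. On $n$ arcs with disjoint interiors, the oscillations of $F_l$ add up to at most
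\[
\sum_j2^{-j}\min\{n,2\,\#S_j\}\lesssim\sum_j2^{-j}\min\{n,n_j\}\lesssim b_1+\dots+b_n.
\]
Hence, for every $n$, any $n$ such distances have sum $\lesssim b_1+\dots+b_n$. The weak majorization inequality for the convex increasing function $t^p$ now gives $V(n)\lesssim b_1^p+\dots+b_n^p\le v(n)$.
\end{proof}

The gap in Theorem~\ref{thm:pair} reflects information that $P$ and $V$ do not record.

\begin{example}\label{ex:gap}
Let $1<p<2$ and $\X=\D$, so that $P(n)\approx n^{p-1}$. Put $b_n^p=n^{1-p}/\log(n+1)$ and $v(n)=b_1^p+\dots+b_n^p$. Then $\langle P,v\rangle=\infty$, so some target with $V=O(v)$ fails to have the extension property. We exhibit a target with $V\ge v$ that has it.

Let $\Y$ be a square with disjoint rectangular teeth of heights $b_n$ on one side, accumulating at a corner. Clearly $V\ge v$. Let $\pi$ project the teeth onto the square, and let $u_n$ be the height function of the $n$th tooth, extended by zero. Then
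\[
d_\Y(y,y')^p\lesssim|\pi(y)-\pi(y')|^p+\sum_n|u_n(y)-u_n(y')|^p.
\]
By~\cite{KOX}, a homeomorphism $\varphi$ extends if
\[
\iint_{\T\times\T}\frac{d_\Y(\varphi(\xi),\varphi(\xi'))^p}{|\xi-\xi'|^p}\,|d\xi|\,|d\xi'|<\infty.
\]
For the indicator function of an arc of length $\lambda$, the corresponding integral is $\lesssim\lambda^{2-p}$. By Minkowski's inequality, the function $\pi\circ\varphi$, which has bounded variation, makes a finite contribution. Likewise the unimodal function $u_n\circ\varphi$ contributes $\lesssim b_n^p\lambda_n^{2-p}$, where $\lambda_n$ is the length of its support. Finally $\sum_n\lambda_n\le2\pi$, so
\[
\sum_nb_n^p\lambda_n^{2-p}\lesssim\Bigl(\sum_nb_n^{p/(p-1)}\Bigr)^{p-1}<\infty.
\]
\end{example}

\section{The multiply connected case, Proof of Theorem~\ref{thm:multi}}

Let $\Gamma$ be a component of $\partial\X$. A M\"obius transformation with pole outside $\overline\X$ changes the metrics and energies by bounded factors. So, when working near $\Gamma$, we may assume that it is the outer component, bounding a Jordan domain $\X_\Gamma\supset\X$. We use the same convention for $\Y$.

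Choose a smooth Jordan curve $C_\Gamma\subset\X$ parallel to $\Gamma$ and so close to it that $\dist(\cdot,\partial\X)=\dist(\cdot,\Gamma)$ in the collar between them. A curve leaving this collar must meet the compact set $C_\Gamma$. Hence $\diam_p\X<\infty$ if and only if $\diam_p\X_\Gamma<\infty$ for every $\Gamma$.

\emph{Case 1. $\diam_p\X<\infty$.} Let $\varphi$ be the boundary map of a homeomorphism $\overline\X\to\overline\Y$. Filling the holes of $\Y$ does not increase internal distances. Theorem~\ref{thm:main} therefore extends $\varphi|_\Gamma$ to a locally bi-Lipschitz homeomorphism $h_\Gamma\colon\X_\Gamma\to\Y_{\varphi(\Gamma)}$ in $\W^{1,p}$. If the collars are thin enough, the maps $h_\Gamma$ send them onto disjoint collars in $\Y$. We define $h=h_\Gamma$ there.

The remaining part $\X'$ of $\X$ is smoothly bounded, and the remaining part $\Y'$ of $\Y$ is bounded by the curves $h_\Gamma(C_\Gamma)$, which have bi-Lipschitz collars. The map $h\colon\partial\X'\to\partial\Y'$ treats the orientations of the components as $\varphi$ does, so it has a homeomorphic extension. Cut $\X'$ into two Jordan domains by smooth crosscuts transversal to its boundary. Cut $\Y'$ correspondingly by rectifiable crosscuts, and extend $h$ homeomorphically to the cuts. The two source pieces are Lipschitz domains and the two target pieces have rectifiable boundaries, so Theorem~\ref{thm:main} applies to both. All interfaces in $\X$ are piecewise smooth and $h$ is continuous, whence $h\in\W^{1,p}(\X,\C)$.

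\emph{Case 2. $\diam_p\X=\infty$.} Choose $\Gamma$ with $\diam_p\X_\Gamma=\infty$. Theorem~\ref{thm:sharp}(1) gives a homeomorphism of $\Gamma$ onto the outer component of $\partial\Y$ with no continuous $\W^{1,p}$-extension to $\X_\Gamma$. Extend it to a homeomorphism $\overline\X\to\overline\Y$, and let $\varphi$ be the boundary map. If $\varphi$ had a continuous extension in $\W^{1,p}(\X,\C)$, we could multiply it by a smooth cutoff function that equals $1$ near $\Gamma$ and vanishes on the rest of $\X_\Gamma$ outside the collar. This would give an extension to $\X_\Gamma$, a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{BJKXZ} O. Bouchala, J. J\"a\"askel\"ainen, P. Koskela, H. Xu and X. Zhou, \emph{Homeomorphic Sobolev extensions of parametrizations of Jordan curves}, arXiv:2408.00506.
\bibitem{BK} S. M. Buckley and P. Koskela, \emph{Criteria for imbeddings of Sobolev--Poincar\'e type}, Internat. Math. Res. Notices (1996), 881--901.
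\bibitem{Ch} Z. A. Chanturiya, \emph{The modulus of variation of a function and its application in the theory of Fourier series}, Dokl. Akad. Nauk SSSR 214 (1974), 63--66.
\bibitem{Du} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.
\bibitem{GM} F. W. Gehring and O. Martio, \emph{Lipschitz classes and quasiconformal mappings}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 203--219.
\bibitem{JK} D. S. Jerison and C. E. Kenig, \emph{Hardy spaces, $A_\infty$, and singular integrals on chord-arc domains}, Math. Scand. 50 (1982), 221--247.
\bibitem{KKO} P. Koskela, A. Koski and J. Onninen, \emph{Sobolev homeomorphic extensions onto John domains}, J. Funct. Anal. 279 (2020), 108719.
\bibitem{KLZZ} P. Koskela, C. Li, X. Zhou and Y. Zhu, \emph{Homeomorphic Sobolev extensions to Jordan domains and the inner distance}, arXiv:2611.24317.
\bibitem{KRZ} P. Koskela, T. Rajala and Y. R.-Y. Zhang, \emph{A geometric characterization of planar Sobolev extension domains}, arXiv:1502.04139.
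\bibitem{KO} A. Koski and J. Onninen, \emph{Sobolev homeomorphic extensions}, J. Eur. Math. Soc. 23 (2021), 4065--4089; arXiv:1812.02085.
\bibitem{KO2} A. Koski and J. Onninen, \emph{The Sobolev Jordan--Sch\"onflies problem}, Adv. Math. 413 (2023), 108795.
\bibitem{KOX} A. Koski, J. Onninen and H. Xu, \emph{Characterizing Sobolev homeomorphic extensions via internal distances}, arXiv:2503.21132.
\bibitem{Kov} L. V. Kovalev, \emph{Optimal extension of Lipschitz embeddings in the plane}, Bull. Lond. Math. Soc. 51 (2019), 622--632.
\bibitem{MSZ} J. Mal\'y, D. Swanson and W. P. Ziemer, \emph{The co-area formula for Sobolev mappings}, Trans. Amer. Math. Soc. 355 (2003), 477--492.
\bibitem{Os} K. I. Oskolkov, \emph{Approximation properties of integrable functions on sets of full measure}, Mat. Sb. 103 (1977), 563--589.
\bibitem{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.
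\bibitem{Sh} P. Shvartsman, \emph{On Sobolev extension domains in $\R^n$}, J. Funct. Anal. 258 (2010), 2205--2245.
\bibitem{Ve} G. C. Verchota, \emph{Harmonic homeomorphisms of the closed disc to itself need be in $W^{1,p}$, $p<2$, but not $W^{1,2}$}, Proc. Amer. Math. Soc. 135 (2007), 891--894.
\bibitem{Yo} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.
\bibitem{Zh} X. Zhou, \emph{Homeomorphic Sobolev extensions and integrability of hyperbolic metric}, arXiv:2506.10216.
\end{thebibliography}

\end{document}
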